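# Corrections to scaling for the interfacial adsorption in two-dimensional Potts models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interfacial adsorption $W$ of the square-lattice $q$-state Potts model is analysed just below its first-order transition. For every sufficiently large fixed $q$, we prove that $W$ has an asymptotic expansion to all orders in $t^{1/3}$,
$$W=W_0t^{-1/3}+W_1+W_2t^{1/3}+\dots,\qquad t=(T_c-T)/T_c .$$
The interfacial tension has an expansion of the same kind. The amplitude $W_0$ is expressed through the latent heat, the magnetization jump and the interfacial stiffness, and $W_1$ is shown to be negative. The correction-to-scaling exponent is therefore exactly $1/3$, whereas Carlon, Iglói, Selke and Szalma estimated $0.14\pm0.06$ from data at $q=16$.

## 1. Introduction

Close to a first-order transition, a phase that is not yet stable in the bulk may form a thick layer between two coexisting phases. The unlimited growth of this layer is known as complete wetting [1].

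In the $q$-state Potts model the effect occurs between ordered domains, say of states 1 and $q$. The intruding phase is the disordered one, and it is detected through the excess $W$ of the other $q-2$ states [2].

In two dimensions the transition is of first order for $q>4$. Effective interface models then predict $W\propto t^{-1/3}$ [3], but simulations gave much larger apparent exponents [2]. Bricmont and Lebowitz attributed this to a very narrow asymptotic region [4]. Carlon, Iglói, Selke and Szalma [5] obtained the exponent $1/3$ in the Hamiltonian limit at large $q$. They reconciled it with data at $q=16$ by fitting relative corrections $t^x$ and $t^{2x}$, with the result $x=0.14\pm0.06$.

Rigorous work on the Potts interface includes Antonov's rule at large $q$ [6] and the recent theorem of Dober, Glazman and Ott that, at $T_c$ and for all $q>4$, the edges of the layer converge to two non-intersecting Brownian bridges [7]. Hryniv and Kotecký treated the layer of the Blume–Capel model while it is still thin [8]. The leading Airy behaviour is established for solid-on-solid and Ising interfaces near a wall in a weak field [9]. Formal expansions in the cube root of the field are known for confined kinks in spin chains [10]. None of these works determines the corrections to scaling in the Potts model.

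Here we determine their form to all orders, for the isotropic lattice model at fixed large $q$. No Hamiltonian or continuum limit is taken, and overhangs, bulk fluctuations and the interaction between the edges of the layer are all retained.

The article is arranged as follows. Section 2 defines the model and reduces it exactly to a transfer operator for the thickness of the layer. Section 3 states the result and compares it with the published data. Section 4 contains the proof, and a summary is given last.

## 2. Model and methods

The Potts variables $\sigma_u=1,\dots,q$ have the energy
$$\mathcal H=-J\sum_{\langle uu'\rangle}\mathbf 1[\sigma_u=\sigma_{u'}].\tag{1}$$
They occupy the sites $(i,j)$ with $-L/2<i\le L/2$ and $1\le j\le M$, which are surrounded by a frame of fixed spins. For the boundary condition $1{:}1$ the whole frame is in state 1. For $1{:}q$ it is in state 1 where $i\le0$ and in state $q$ elsewhere; this is the pinned case of Ref. [5]. With $N_{nb}$ the number of spins in the states $2,\dots,q-1$, the adsorption and the reduced tension are
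$$W=\lim_{M\to\infty}\lim_{L\to\infty}\frac{\langle N_{nb}\rangle_{1:q}-\langle N_{nb}\rangle_{1:1}}{M},\qquad
\tau=-\lim_{M\to\infty}\lim_{L\to\infty}\frac1M\ln\frac{Z_{1:q}}{Z_{1:1}}.\tag{2}$$

We put
$$n=\sqrt q,\qquad \epsilon=q^{-1/4},\qquad e^{J/k_BT}-1=ne^{\delta}.$$
The transition is at $\delta=0$, and $\delta$ is an analytic function of $t$ with positive slope. We first fix $q$ large and then take $\delta>0$ small. The constants $C$ and $c$ are independent of $q$ and $t$, and may change from line to line. Remainders in powers of $t$ may depend on $q$.

*Contours.* The label $s=\mathrm d$ (disordered) refers to the lattice of sites, and $s=\mathrm o$ (ordered) to the dual lattice of faces. We write $\bar s$ for the other label, and put $n_{\rm d}=ne^{-\delta}$, $n_{\rm o}=ne^{\delta}$. For a finite set $A$ of points of lattice $s$, define
$$Z_s(A)=(nn_{\bar s})^{-|A|}\sum_G n_{\bar s}^{|G|}q^{c(G)}=n^{-|A|}\sum_G n_s^{c(G)}\,n_{\bar s}^{c^*(G)}.\tag{3}$$
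Here $G$ runs over the sets of bonds within $A$, $c(G)$ counts clusters, and $c^*(G)=|G|-|A|+c(G)$ counts independent cycles.

Let $B$ be the set of faces inside the frame, and let $f_0,f_M\in B$ be the two faces at which the frame changes state. Let $P$ and $E$ denote probability and expectation in the ensemble $Z_{\rm o}(B)$. The Fortuin–Kasteleyn representation and planar duality [11] give
$$\frac{Z_{1:q}}{Z_{1:1}}=P(f_0\leftrightarrow f_M),\qquad
\langle N_{nb}\rangle_{1:q}-\langle N_{nb}\rangle_{1:1}=\frac{q-2}{q}\big\{E[\mathcal N\,|\,f_0\leftrightarrow f_M]-E[\mathcal N]\big\},\tag{4}$$
where $\mathcal N$ is the number of sites enclosed by circuits of $G$.

We call an edge of the medial lattice a *corner*. It runs between a site and an adjacent face, so each point of either lattice owns four corners. Cluster boundaries are closed paths of corners which turn at every step and share no corner.

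An *$s$-contour* $\gamma$ is the outer boundary of a cluster of lattice $s$ with at least one bond. Its length satisfies $|\gamma|\ge8$. It encloses a set $V(\gamma)$ of lattice $s$ and a set $I(\gamma)$ of lattice $\bar s$, and counting corners gives $|V|=|I|+|\gamma|/4$. Its support $S(\gamma)\subset V(\gamma)$ consists of the points that own one of its corners.

Inside $\gamma$, duality exchanges clusters and cycles. By (3), the configurations on $V(\gamma)$ with outer boundary $\gamma$ therefore have total weight
$$\rho(\gamma)=n_s\,\epsilon^{|\gamma|/2}Z_{\bar s}(I(\gamma)).\tag{5}$$
Dividing by the weight of the configurations in which all points of $S(\gamma)$ are isolated, and iterating inwards from the outermost contours, we obtain
$$Z_s(A)=(n_s/n)^{|A|}\sum_{\{\gamma\}}\prod_\gamma\zeta(\gamma),\qquad
\zeta(\gamma)=\frac{\rho(\gamma)}{(n_s/n)^{|S|}Z_s(V\setminus S)}.\tag{6}$$
The sum is over families of $s$-contours with disjoint supports in $A$. Equation (6) holds provided $S(\gamma)\subset A$ implies $V(\gamma)\subset A$.

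We use the cluster expansion in the following standard form [12]. Suppose $|\zeta(\gamma)|\le\epsilon_1^{|\gamma|/4}$, with $\epsilon_1$ below an absolute constant. Then the logarithm of the sum in (6) equals $\sum_{X\subset A}\phi_s(X)$, where $X$ runs over connected sets. Each $\phi_s(X)$ is an analytic function of the weights of the contours supported in $X$, and
$$|\phi_s(X)|\le(C\epsilon_1)^{r(X)},\qquad r(X)=\max\big(2,\lceil|X|/4\rceil\big).$$

The disordered phase is metastable for $\delta>0$, so we truncate it, following the idea of Ref. [13]. Put $R=1/\delta$, and call a d-contour *small* if $V(\gamma)$ occupies at most $R$ columns. We claim that
$$\zeta(\gamma)\le(C\epsilon)^{|\gamma|/4}\tag{7}$$
for all o-contours and all small d-contours, at every parameter value between $0$ and $\delta$.

At $\delta=0$ the two contour gases are identical, and we prove (7) for all contours, with $C=e^4$, by induction on $|V|$. Only smaller contours enter $Z_{\bar s}(I)$ and $Z_s(V\setminus S)$, so both can be expanded, with the same bulk free energy. Their volumes differ by at most $|\gamma|$, and their boundaries have length $O(|\gamma|)$. Their ratio is thus at most $e^{|\gamma|}$, which gives
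$$\zeta\le\epsilon^{|\gamma|/2-2}e^{|\gamma|}\le(e^4\epsilon)^{|\gamma|/4}.$$

For $\delta>0$, note that $\partial\ln\zeta/\partial\ln n_{\bar s}$ is a difference of two mean bond numbers. The first is taken in $V$, given $\gamma$, and the second in $V\setminus S$ with free boundary condition. The difference is at most $2|V|$. It is non-negative, because the free boundary condition is stochastically the smallest [11]. Hence $\zeta$ decreases with $\delta$ for o-contours. For small d-contours it grows by at most a factor $e^{2\delta|V|}\le e^{2|\gamma|}$. This proves (7).

Restricting $Z_{\rm d}$ to small contours, we now have
$$\ln Z_s(A)=p_s|A|-\sum_{X\not\subset A}\phi_s(X)\frac{|X\cap A|}{|X|},\qquad
p_s=\ln\frac{n_s}{n}+\sum_{X\ni u}\frac{\phi_s(X)}{|X|},\tag{8}$$
where $u$ is any point of lattice $s$.

To count enclosed sites, give each outermost o-contour an extra factor $e^{\eta|I(\gamma)|}$ and differentiate at $\eta=0$. The mean of $\mathcal N$ in a set $A$ becomes $\sum_{X\subset A}\psi(X)$, with $\psi=\partial_\eta\phi_{\rm o}$. The bulk density of enclosed sites is $\sum_{X\ni u}\psi(X)/|X|=1-m$, where $m$ is the spontaneous magnetization.

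A derivative of order $j$ of $\ln\zeta$, in $\delta$ or $\eta$, is a difference of cumulants of variables bounded by $C|\gamma|^2$. By the chain rule and Cauchy's estimates, the $j$th $\delta$-derivatives of $\phi_s$ and $\psi$ are bounded by $C_j(C\epsilon)^{r(X)}$.

The cutoff $R$ affects only sets with $|X|>R$. For these $1\le(|X|\delta)^N$, so they can be absorbed in a Taylor remainder of any order $N$. Thus $\phi_s$ and $\psi$ have asymptotic power series in $\delta$, with coefficients and remainder constants bounded by $C_N(C\epsilon)^{r(X)}$. Consequently $m$, $p_{\rm o}$ and $p_{\rm d}$ have such series too, and
$$a:=p_{\rm o}-p_{\rm d}=[2+O(\epsilon^2)]\,\delta=\frac{\Delta e}{k_BT_c}\,t+O(t^2),\tag{9}$$
where $\Delta e$ is the latent heat per site. For the last equality, (3) shows that the slope of $a$ in $\delta$ is the jump in the number of bonds per site. This jump is $(1-e^{-J/k_BT_c})\Delta e/J$, while $d(J/k_BT)=(1-e^{-J/k_BT})\,d\delta$.

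*The interface.* If $f_0\leftrightarrow f_M$, let $\gamma$ be the outer boundary of their cluster. Its left and right strands are the two edges of the wetting layer. The outermost d-contours inside $\gamma$ that are not small will be called *droplets*, $\Gamma_1,\dots,\Gamma_k$. Each has $|\Gamma_i|\ge4R$.

The interface $\mathcal I=(\gamma,\Gamma_1,\dots,\Gamma_k)$ determines the regions
$$A_{\rm d}=I(\gamma)\setminus\bigcup_iV(\Gamma_i),\qquad A_{\rm o}=(B\setminus V(\gamma))\cup\bigcup_iI(\Gamma_i).$$
A small contour cannot surround a droplet, so (8) applies to both regions. Using (5) and $|B|=|\mathcal I|/4+|A_{\rm o}|+|A_{\rm d}|$, we find
$$P(\mathcal I)=n_{\rm o}n_{\rm d}^k\epsilon^{|\mathcal I|/2}\frac{Z_{\rm o}(A_{\rm o})Z_{\rm d}(A_{\rm d})}{Z_{\rm o}(B)}
=n_{\rm o}n_{\rm d}^k\,\bar\epsilon^{\,|\mathcal I|/2}\,e^{-a|A_{\rm d}|}\prod_Xe^{\Phi(X)},\tag{10}$$
where $\bar\epsilon=\epsilon e^{-p_{\rm o}/2}$. In the same way,
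$$E[\mathcal N|\mathcal I]-E[\mathcal N]=m|I(\gamma)|-(1-m)\frac{|\gamma|}{4}+\sum_X\Psi(X).\tag{11}$$

Here $\Phi$ and $\Psi$ collect the boundary terms of the form shown in (8). They equal $\phi_s(X)$ and $\psi(X)$ times factors in $[-1,1]$, which depend only on how $X$ meets the regions involved. They vanish unless some point of $X$ owns a corner of $\mathcal I$.

We multiply (10) by the exponential of $\eta$ times (11), and denote the derivative at $\eta=0$ by a dot. Only this first derivative will be used.

*The transfer operator.* We now apply the Ornstein–Zernike decomposition into irreducible pieces [8,14]. Write $e^{\Phi}=1+(e^\Phi-1)$ in (10), expand the product, and call the selected sets $X$ *decorations*.

The corners owned by the sites of row $j$ form two half-rows, one above and one below height $j$. Row $j$ is a *cut* if $\mathcal I$ has only two corners in each of these half-rows, and no decoration has points both at heights $\le j$ and at heights $\ge j$. At a cut, the strands pass just inside two sites $(i_1,j)$ and $(i_2,j)$. The thickness is $h=i_2-i_1\ge1$, and the $h-1$ sites in between belong to $A_{\rm d}$.

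The cuts divide a decorated interface into two end pieces and a sequence of inner pieces. Any pieces with matching thickness can be joined, and the weight factorizes.

Consider an inner piece $\pi$ of length $\ell$, leading from $h$ to $h'=h+\Delta$. Let its two strands have $4\ell+2r_0$ corners in total. Let $\mathcal A$ be the number of its sites in $A_{\rm d}$, with the two cut rows counted half. After removing a factor $\bar\epsilon^{2\ell}$, its weight is
$$w(\pi)=w^0(\pi)e^{-a\mathcal A},\qquad w^0=\bar\epsilon^{\,r_0}\prod_\Gamma n_{\rm d}\bar\epsilon^{\,|\Gamma|/2}\prod_X(e^{\Phi(X)}-1).\tag{12}$$

Define its *order* as $r=r_0+\sum|\Gamma|/4+\sum r(X)$. Then $|w^0|\le(C\epsilon)^r$. Every interior row of the piece is spoilt as a cut by an excess corner or by a decoration. Therefore $\ell\le1+4r$, and both strands stay within $Cr$ columns of their starting points. The pieces of lowest order are as follows.

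- Order 0 is the straight piece, with $\ell=1$ and $w=e^{-a(h-1)}$.
- Order 1 consists of four pieces with $\ell=2$ and $w^0=\bar\epsilon$, in which one strand moves left or right by one column. The two with $\Delta=-1$ require $h\ge2$.

For all orders,
$$\sum_{\pi:\,h\to h',\ \text{order }r}|w(\pi)|\le(C\epsilon)^r\,e^{-a(h+h'-2)/2}.\tag{13}$$

Without droplets, (13) follows because strands and decorations form two rooted connected objects of total size $O(r)$, of which there are at most $C^r$. If droplets are present, join a leftmost site of each to the nearest strand or droplet on its left, by a horizontal run of sites of $A_{\rm d}$. These runs are disjoint and avoid the cut rows. For given run lengths there are again at most $C^r$ configurations. Summing over the lengths with their share of $e^{-a\mathcal A}$ gives at most $(1+1/a)^k\le e^{Rk}\le e^r$, since $k\le r/R$. This proves (13).

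The same count applies to $\dot w$, with an extra factor $C(h+h')$. It also applies to end pieces, and to interfaces without cuts. These bounds justify the limit $L\to\infty$ by dominated convergence.

Let $\Delta_c$ be the displacement of the midpoint $(i_1+i_2)/2$. On $\ell^2(\{1,2,\dots\})$ we define
$$K(z,\theta)_{hh'}=\sum_{\pi:\,h\to h'}w(\pi)\,z^{\ell}e^{i\theta\Delta_c},\qquad|\theta|\le\pi.\tag{14}$$
By (13), this operator is compact and analytic for $|z|\le3$, and $\|\dot K\|\le C/a$. By the two reflection symmetries of the lattice, its Taylor coefficients in $z$ are real symmetric matrices. Pieces with droplets have $r\ge R$, so they contribute less than any power of $\delta$ to $K$ and $\dot K$.

Let the upper pinning point be displaced sideways, and Fourier transform in the displacement. Then
$$\frac{Z_{1:q}}{Z_{1:1}}=n_{\rm o}\bar\epsilon^{2M+2}\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\hat Z_M(\theta),\qquad
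\sum_Mz^{M+1}\hat Z_M(\theta)=\Xi+\xi^{T}(1-K)^{-1}\xi .\tag{15}$$
Here $\Xi$ sums the interfaces without cuts, and the vector $\xi(h)=z\,\mathbf 1[h=1]+O(\epsilon e^{-h})$ sums the end pieces. Both, and their dotted versions, are analytic for $|z|\le3$. They are real for real $z$.

For $h>Cr$, the two halves of a droplet-free piece do not meet. Such *free* pieces have weights $w^0$ independent of $h$, and $\mathcal A-\ell h$ is independent of $h$ as well. Summing over free pieces at $\delta=0$, we define $z_c$ near 1 and three further constants by
$$\sum w^0z_c^\ell=1,\qquad \mu=\sum\ell\,w^0z_c^\ell,\qquad D=\tfrac12\sum\Delta^2w^0z_c^\ell,\qquad\kappa=\mu/D.\tag{16}$$
The pieces of orders 0 and 1 give
$$z_c=1-4\epsilon+O(\epsilon^2),\qquad \mu=1+O(\epsilon),\qquad D=2\epsilon+O(\epsilon^2).$$
Free pieces describe two independent order–disorder interfaces, whose distance has variance $2/\kappa$ per row. Thus $\kappa=\frac12q^{1/4}[1+O(\epsilon)]$ is the reduced stiffness of one such interface.

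## 3. Results

Let $-\alpha=-2.338\ldots$ be the first zero of the Airy function. Let $m_c$ be the jump of the magnetization at $T_c$, and put $g=\kappa\,\Delta e/k_BT_c$.

*There is a $q_0$ such that, for every integer $q\ge q_0$, the limits (2) exist for all sufficiently small $t>0$, and for every $N$*
$$W=\sum_{j=0}^{N}W_j\,t^{(j-1)/3}+O(t^{N/3}),\qquad
\tau=\tau_0+\sum_{j=2}^{N}\tau_j\,t^{j/3}+O(t^{(N+1)/3}).\tag{17}$$
*The first coefficients are*
$$\begin{aligned}
W_0&=\frac{q-2}{q}\,\frac{2\alpha}{3}\,m_c\,g^{-1/3},&\qquad W_1&=-1+O(q^{-1/4}),\\
W_2&=-\Big[\frac{\alpha^2}{45}+O(q^{-1/4})\Big]g^{1/3},&\qquad \tau_2&=\frac{\alpha}{\kappa}\,g^{2/3}.
\end{aligned}\tag{18}$$

All further coefficients follow from the recursion (25) below. Baxter's closed formulas for $\Delta e$ and $m_c$ [15] have been proved by D'Alimonte [16].

Since $W_1\ne0$, the correction exponent is $x=1/3$. No smaller power and no logarithm occurs. Since $W_1<0$, the effective exponent formed from two temperatures of fixed ratio approaches $1/3$ from above, and the excess is proportional to $t^{1/3}$. The natural expansion variable is $(gt)^{1/3}$, with $g\simeq\frac12q^{1/4}\ln q$. This quantifies the narrow asymptotic region of Ref. [4].

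The proof does not reach $q=16$, so the following comparison is only an illustration. At $q=16$ one has $\Delta e/k_BT_c=1.704$ and $m_c=0.923$. Neglecting lattice anisotropy, we replace $\kappa$ by the known reduced order–disorder tension, $0.1335$ [17]. Then (18) gives $W_0\approx2.06$, well below the value $3.280$ fitted in Ref. [5]. We represent the data of that work by its published fit, $3.280\,t^{-1/3}(1-1.977\,t^{0.165}+0.939\,t^{0.33})$.

| $t$ | 0.02 | 0.01 | 0.005 | 0.002 |
|---|---|---|---|---|
| fit of Ref. [5] | 2.68 | 4.27 | 6.50 | 10.72 |
| $2.06\,t^{-1/3}$ | 7.59 | 9.56 | 12.05 | 16.35 |
| difference | −4.91 | −5.29 | −5.55 | −5.63 |

While $W$ grows fourfold, the difference stays nearly constant, as (17) suggests. It is comparable to $W$ itself, which would explain why a fit with a free exponent did not find $x=1/3$.

## 4. The transfer operator for large values of $q$

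We first treat $\theta=0$. We construct an approximate eigenvector to all orders, by the boundary-layer method [18], and show that it belongs to the largest eigenvalue. We then extract (2) from (15).

*At the transition point*, let $K_c$ be the matrix (14) with $\delta=a=0$, $R=\infty$ and $z=z_c$. Let $\chi(j)$ be the sum of $w^0z_c^\ell$ over free pieces with $\Delta=j$. Then $\chi$ is even and sums to 1. For $h,h'\ge1$, actual and free pieces differ only at orders $r\ge\max(2,c(h+h'))$. Hence
$$K_c(h,h')=\chi(h'-h)+\varrho(h,h'),\qquad|\varrho(h,h')|\le C\epsilon^2e^{-2(h+h')},\tag{19}$$
with $\chi(\pm1)=D+O(\epsilon^2)$ and $|\chi(j)|\le C\epsilon^2e^{-2|j|}$ for $|j|\ge2$.

Let $\mathcal D$ be the space of sequences for which $\|f\|_\beta=\sup_he^{\beta h}|f(h)|$ is finite for every $\frac12\le\beta<1$. We need the following fact.

*For each $f\in\mathcal D$, the equation $(K_c-1)u=f$ has exactly one solution of the form $u=\mathrm{const}+b$ with $b\in\mathcal D$.*

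To prove it, put $u(0)=0$ and $\varphi(h)=u(h+1)-2u(h)+u(h-1)$. Sequences of the stated form correspond bijectively to $\varphi\in\mathcal D$, through $u(h)=-\sum_{h'}\min(h,h')\varphi(h')$. In particular $\sup|u|\le C\|\varphi\|_\beta$. Extending $u$ and $\varphi$ to odd sequences, we have
$$(K_c-1)u(h)=\sum_{j\ge1}\chi(j)\sum_{|i|<j}(j-|i|)\varphi(h+i)-\sum_{h'<0}\chi(h'-h)u(h')+\sum_{h'\ge1}\varrho(h,h')u(h').\tag{20}$$
By (19), the right side is $D\varphi$ plus a term of norm at most $C\epsilon^2\|\varphi\|_\beta$. As $D\simeq2\epsilon$, a Neumann series inverts this map in every one of the norms, which proves the statement.

For $u(h)=h$ the first sum in (20) vanishes, and the other two give an element of $\mathcal D$ of size $O(\epsilon^2)$. Hence $K_cu=u$ has a solution
$$u(h)=h+h_0+b(h),\qquad h_0=O(\epsilon),\quad \|b\|_\beta=O(\epsilon).\tag{21}$$
The two edges of the layer thus act on each other like a hard wall with a small extrapolation length $h_0$.

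*Below the transition point*, we put
$$\lambda=(\kappa a)^{1/3},\qquad z=z_c\exp(\lambda^2\mathcal E/\kappa),\qquad\mathcal E=\alpha+e_1\lambda+\dots+e_N\lambda^N.\tag{22}$$
By (9), $\delta$ has an asymptotic power series in $\lambda^3$. Let $\mathcal F$ be the space of functions
$$U(y)=P(y)\,\mathrm{Ai}(y-\alpha)+Q(y)\,\mathrm{Ai}'(y-\alpha)$$
with polynomials $P$ and $Q$. It is closed under differentiation and under multiplication by $y$.

Acting with $K$ on the sequence $U(\lambda h)$ gives, apart from the negligible droplet terms,
$$\sum_\pi w^0z_c^\ell\,\exp\big[(\lambda^2\mathcal E\ell-\lambda^3\mathcal A)/\kappa\big]\,U(\lambda h+\lambda\Delta).$$
We apply Taylor's formula to each term, in $\delta$, in the exponent and in $\lambda\Delta$. This produces moments $\sum_\pi w^0_iz_c^\ell\,\ell^{j_1}\mathcal A^{j_2}\Delta^{j_3}$, where $w^0_i$ is a Taylor coefficient of $w^0$. Each moment equals its value for free pieces, which is a polynomial in $h$ of degree at most $j_2$, plus an element of $\mathcal D$.

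In the polynomial we substitute $h=y/\lambda$. This costs at most one of the three powers of $\lambda$ that accompany each factor $\mathcal A$. Wherever a derivative of $U$ multiplies an element of $\mathcal D$, we expand it about $y=0$. Sequences $b\in\mathcal D$ are treated by expanding only the weights. The outcome is
$$(K-1)U(\lambda\,\cdot)\sim\sum_{j\ge2}\lambda^j(\mathcal L_jU)(\lambda h)+\sum_{j\ge0}\lambda^j(\mathcal B_jU)(h),\qquad
(K-1)b\sim\sum_{j\ge0}\lambda^j\mathcal K_jb.\tag{23}$$
The $\mathcal L_j$ are differential operators with polynomial coefficients, while $\mathcal B_jU$ and $\mathcal K_jb$ belong to $\mathcal D$.

We have $0\le\mathcal A\le C(r+1)(h+r)$, and the weights decay exponentially in $r$. Truncating (23) after order $N$ therefore leaves $\lambda^{N+1}$ times a rapidly decreasing function of $\lambda h$.

Turning a free piece upside down reverses $\Delta$ and preserves $\ell$ and $w^0$. Together with (16), this shows that there is no $\mathcal L_0$ or $\mathcal L_1$, that $\mathcal L_3$ is a constant, and that
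$$\mathcal L_2=D(\partial_y^2+\alpha-y),\qquad\mathcal K_0=K_c-1,\qquad\mathcal B_0U=U(0)\,(K_c-1)\mathbf 1 .$$
The coefficient $e_j$ first appears at order $\lambda^{j+2}$, and it enters $\mathcal L_{j+2}$ as the additive term $De_j$.

We now insert the trial vector
$$u^{(N)}(h)=\sum_{j=0}^N\lambda^j\,[U_j(\lambda h)+b_j(h)],\qquad U_0=\mathrm{Ai}(y-\alpha),\quad b_0=0.\tag{24}$$
The terms in $\mathcal D$ at order $\lambda^j$, and those in $\mathcal F$ at order $\lambda^{j+2}$, vanish if
$$(K_c-1)\,[U_j(0)+b_j]=f_j,\qquad(\partial_y^2+\alpha-y)\,U_j=-e_jU_0+F_j.\tag{25}$$
Here $f_j\in\mathcal D$ and $F_j\in\mathcal F$ depend only on quantities with index less than $j$. The first equation determines $U_j(0)$ and $b_j$, by the statement proved above.

For the second, note that $\partial_y^2+\alpha-y$ acts on the pair of polynomials as
$$(P,Q)\mapsto\big(P''+2(y-\alpha)Q'+Q,\ \ 2P'+Q''\big).$$
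Eliminating $P'$ leaves the operator $-\frac12Q'''+2(y-\alpha)Q'+Q$. On polynomials this is triangular, with diagonal entries $1,3,5,\dots$, so the map is onto. Moreover $(\partial_y^2+\alpha-y)U_0'=U_0$.

The second equation is therefore solved by $-e_jU_0'$ plus a known element of $\mathcal F$. Since $U_0'(0)\ne0$, exactly one value of $e_j$ produces the prescribed $U_j(0)$. The recursion can thus be continued indefinitely. As $\|u^{(N)}\|$ is of order $\lambda^{-1/2}$, it yields
$$\|(K-1)u^{(N)}\|=O(\lambda^{N+1})\,\|u^{(N)}\|.\tag{26}$$

*The largest eigenvalue.* For real $u$, extended by zero to $h\le0$, let $\|\nabla u\|^2=\sum_h[u(h+1)-u(h)]^2$. Then
$$\langle u,(1-K_c)u\rangle=\tfrac12\sum_j\chi(j)\sum_h[u(h+j)-u(h)]^2-\langle u,\varrho u\rangle=[D+O(\epsilon^2)]\,\|\nabla u\|^2 .$$
Here we used (19), the bound $j^2\|\nabla u\|^2$ on the inner sum, and $u(h)^2\le h\|\nabla u\|^2$.

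Next we restore the factors $e^{-a\mathcal A}$. The straight piece adds the potential $z_cY(h)$, where $Y(h)=1-e^{-a(h-1)}$. For all other pieces,
$$1-e^{-a\mathcal A}\le Cr^2\,[\min(Y(h),Y(h'))+a].$$
They therefore change this potential term only by a relative amount $O(\epsilon)$, up to $O(\delta)\|u\|^2$. The $\delta$-dependence of $w^0$ and the droplets also contribute $O(\delta)\|u\|^2$. Finally, $\|z\partial_zK\|\le1+C\epsilon$ for the values of $z$ in (22). Altogether,
$$\langle u,(1-K)u\rangle\ge(1-C\epsilon)\big[D\|\nabla u\|^2+\langle u,Yu\rangle\big]-\big[(1+C\epsilon)\ln(z/z_c)+C\delta\big]\|u\|^2.\tag{27}$$

Rescale by $y=\lambda h$ and interpolate linearly. The first bracket, divided by $D\lambda^2$, then tends to the form $\int_0^\infty(U'^2+yU^2/\mu)\,dy$ with $U(0)=0$. Normalized functions on which it stays bounded are relatively compact in $L^2$, and the form is lower semicontinuous along such sequences. By the min–max principle, its second eigenvalue is at least $\mu^{-2/3}\alpha_2-o(1)$, where $-\alpha_2=-4.087\ldots$ is the second Airy zero.

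Since $\alpha_2-\alpha>1.7$, (27) shows that the second largest eigenvalue of $K$ is below $1-D\lambda^2$. This holds whenever $\mathcal E=\alpha+o(1)$. For $N\ge2$, the eigenvalue located by (26) must therefore be the largest one, and it is simple.

To vary $z$, take any unit vector $u$ and any $\theta$, and consider $F_u(z)=\langle u,K(z,\theta)u\rangle$. This function has real Taylor coefficients and vanishes at $z=0$. For $|z|\le2$,
$$F_u(z)=c_uz+O(\epsilon),\qquad F_u'(z)=c_u+O(\epsilon),$$
where $0\le c_u\le1$ comes from the straight piece. If $|F_u|\ge0.9$ anywhere in this disc, then $\operatorname{Re}F_u'\ge\frac13$ throughout it. In that case $F_u$ is injective on the disc and increasing on the real axis.

It follows that the largest eigenvalue of $K(z,0)$ equals 1 at a unique point $z_0\in(0,2)$, which differs from (22) by $O(\lambda^{N+1})$. By (26) and the gap, the corresponding unit eigenvector $u_0$ differs from the normalized trial vector by $O(\lambda^{N-1})$. It also follows that $1-K(z,\theta)$ can fail to be invertible in $|z|\le2$ only at real positive $z$.

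*The limit of a long strip.* Separating the pieces of orders 0 and 1 from the rest, we write
$$K(z_0,\theta)=z_0K^{(0)}+\cos(\theta/2)\,K^{(1)}+K^{(2)}(\theta).$$
Here $K^{(0)}\le1$, $\|K^{(2)}(0)\|\le C\epsilon^2$ and $\|K^{(2)}(\theta)-K^{(2)}(0)\|\le C\epsilon^2\theta^2$. We eliminate $K^{(1)}$ in favour of $K(z_0,0)\le1$. Since $z_0=1-4\epsilon+O(\epsilon^2)$ for small $t$, this gives
$$K(z_0,\theta)\le\cos(\theta/2)+[1-\cos(\theta/2)]\,(z_0+C\epsilon^2)<1\qquad(\theta\ne0).\tag{28}$$
By the monotonicity of $F_u$, the only singular point of $(1-K)^{-1}$ with $|z|\le z_0$ is therefore $(z_0,0)$. For small $\theta$ it continues to a simple real pole $z(\theta)$, with $z(\theta)>z_0$ for $\theta\neq0$. All other singularities lie outside a circle of radius $z_1>z_0$.

The pole is indeed present in (15). The order-$\lambda$ part of (24) solves $K_cu=u$, so by (21)
$$u^{(N)}(h)=\lambda U_0'(0)\,[h+O(\epsilon)]+O(\lambda^2h^2).$$
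Hence $\langle\xi,u_0\rangle$ is of exact order $\lambda^{3/2}$, and in particular it is not zero.

For small $\theta$, residue calculus now gives
$$\hat Z_M(\theta)=A(\theta)\,z(\theta)^{-M}+O(z_1^{-M}),$$
with $A$ continuous and positive. The $\eta$-derivative of (15) has a double pole, which comes from $(1-K)^{-1}\dot K(1-K)^{-1}$. It gives the same leading expression multiplied by $M\Omega(\theta)+O(1)$, with $\Omega$ continuous.

As $M\to\infty$, both integrals over $\theta$ concentrate at $\theta=0$. By (4) and (11), the limits (2) exist and equal
$$\tau=\tfrac12\ln q+p_{\rm o}+\ln z_0,\qquad W=\frac{q-2}{q}\,\Omega,\qquad\Omega=\frac{\langle u_0,\dot Ku_0\rangle}{\langle u_0,z\partial_zK\,u_0\rangle},\tag{29}$$
with the operators taken at $(z_0,0)$.

Since $\|\dot K\|=O(\lambda^{-3})$, replacing $u_0$ and $z_0$ by (24) and (22) changes $\Omega$ by $O(\lambda^{N-4})$. The operators $z\partial_zK$ and $\dot K$ have expansions like (23), the latter starting at order $\lambda^{-1}$. The remaining sums over $h$ are of two kinds. Sums of smooth, rapidly decreasing functions of $\lambda h$ are expanded by the Euler–Maclaurin formula. Sums containing a factor from $\mathcal D$ are expanded by Taylor's formula.

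Both kinds give only integer powers of $\lambda$. Now $N$ is arbitrary, and by (9) $\lambda$ equals $(gt)^{1/3}$ times an asymptotic power series in $t$ with constant term 1. This proves (17), and (22) gives the value of $\tau_2$.

*The first coefficients.* Because $\mathcal L_3$ is a constant, (25) and (21) allow the choice $U_1=h_0U_0'$. We also use $\int_0^\infty yU_0^2\,dy=\frac23\alpha\int_0^\infty U_0^2\,dy$. The mean thickness in the state $u_0$ is then
$$\frac{2\alpha}{3\lambda}-h_0+O(\lambda).$$

For a free piece, (11) gives $\dot w=(m\ell h\,w^0+w^1)e^{-a\mathcal A}$, with $w^1$ independent of $h$. Put $\mu_1=\sum w^1z_c^\ell$ at $\delta=0$. Terms linear in $\Delta$ cancel by reflection symmetry. The wall region, where $u^{(N)}=O(\lambda)$, does not contribute at this order. Therefore
$$\Omega=m_c\Big(\frac{2\alpha}{3\lambda}-h_0\Big)+\frac{\mu_1}{\mu}+O(\lambda).\tag{30}$$
For the straight piece $\dot w=(mh-1)w$, so $\mu_1=-1+O(\epsilon)$. With (21), this gives $W_0$ and $W_1$ as stated in (18).

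To find $W_2$, note that $a$, $\delta$ and $\ln(z/z_c)$ all carry a factor $1/\kappa=O(\epsilon)$ when expressed through $\lambda$. Also $w^0=1$ for the straight piece. Each coefficient in the expansion of $(K-1)/D$ thus differs by $O(\epsilon)$ from the corresponding one for the operator
$$u\mapsto u(h+1)-2u(h)+u(h-1)+[\lambda^2\mathcal E-\lambda^3(h-1)]\,u(h),\qquad u(0)=0.\tag{31}$$
In the same sense, $\dot K$ and $z\partial_zK$ reduce to $h-1$ and to 1. By (20), each step of the recursion (25) preserves this accuracy. Up to $O(\epsilon)$, the coefficients of $\Omega$ in powers of $\lambda$ are therefore those of the ground-state mean of $h-1$ for (31).

That ground state is the Bessel function $J_{\nu+h}(2/\lambda^3)$, where $\nu\lambda^3=2-\lambda^2\mathcal E-\lambda^3$ and $2/\lambda^3$ is the first zero of $J_\nu$. This zero has the expansion [19]
$$\nu+2^{-1/3}\alpha\,\nu^{1/3}+\tfrac3{20}\,2^{1/3}\alpha^2\nu^{-1/3}+O(\nu^{-1}).$$
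Inverting it gives $\lambda^2\mathcal E=\alpha\lambda^2-\lambda^3-\alpha^2\lambda^4/60+\dots$; the same coefficient $1/60$ occurs in the kink spectrum of Ref. [10].

By the Hellmann–Feynman theorem, the mean of $h-1$ is the derivative of $\lambda^2\mathcal E$ with respect to $\lambda^3$. Termwise differentiation is allowed, since the mean itself has an expansion. Hence
$$\langle h-1\rangle=\frac{2\alpha}{3\lambda}-1-\frac{\alpha^2}{45}\,\lambda+\dots,\tag{32}$$
which gives $W_2$ and completes the proof of (18).

## 5. Summary

For the square-lattice Potts model with a large fixed number of states, we have proved that the interfacial adsorption and the interfacial tension have complete asymptotic expansions in powers of $t^{1/3}$. The proof combines an exact transfer operator for the thickness of the wetting layer with an Airy expansion that is matched, order by order, to a boundary layer.

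The leading correction to $W_0t^{-1/3}$ is a negative constant, so the correction-to-scaling exponent is $1/3$. By (30), this constant is a microscopic shift of the thickness. It comes from the short-range interaction between the two edges of the layer and from their internal structure.

The threshold $q_0$ has not been estimated, and only the pinned geometry has been treated. We expect (17) to hold for all $q>4$, and the published data at $q=16$ are compatible with this, but we have not proved it.
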